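\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ave}[1]{\left\langle#1\right\rangle}

\title[The mean eigenvalue shift for a point scatterer]{On the mean eigenvalue shift for a point scatterer on the flat torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rudnick and Uebersch\"ar showed by means of a trace formula that the new eigenvalues of a weakly coupled point scatterer on a $2$-dimensional flat torus clump with the eigenvalues of the Laplacian. We give an elementary proof, using only the formula for the sum of the roots of a polynomial and the leading term in the count of lattice points in a disc. It also shows that, up to energy $x$, the ratio of the mean shift to the mean spacing is asymptotic to $1/\log x$. The same polynomial gives a short proof of their theorem in dimension three.
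\end{abstract}

\maketitle

\section{Introduction}

\subsection{The \v{S}eba billiard}
Adding a delta potential to an integrable billiard leaves almost all classical trajectories unchanged, yet it moves the quantum energy levels. Since the work of \v{S}eba \cite{Seba} this has been a standard model in quantum chaos. We are concerned with how far the levels move when the billiard is a flat torus.

Let $\mathcal L_0\subset\R^\nu$ be any lattice, where $\nu=2$ or $3$. The eigenvalues of $-\Delta$ on $\R^\nu/2\pi\mathcal L_0$ are the numbers $|\xi|^2$, with $\xi$ in the dual lattice. We list their distinct values, the \emph{norms}, as $0=n_0<n_1<\cdots$, and write $r_j$ for the multiplicity of $n_j$. Counting lattice points in a ball gives
\begin{equation}\label{weyl}
R(x):=\sum_{n_j\le x}r_j\sim\kappa x^{\nu/2},\qquad x\to\infty,
\end{equation}
for some $\kappa>0$.

A point scatterer at $x_0$ is a self-adjoint extension, other than the Laplacian itself, of $-\Delta$ restricted to functions vanishing near $x_0$. These extensions are labelled by a phase $\varphi\in(-\pi,\pi)$. Their \emph{new eigenvalues} are the solutions of the spectral equation
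\begin{equation}\label{spec}
F(\lambda):=\sum_{j\ge0}r_j\left(\frac1{n_j-\lambda}-\frac{n_j}{n_j^2+1}\right)=c,
\end{equation}
where $c=\tan(\varphi/2)\sum_j r_j/(n_j^2+1)$; see \cite{CdV,RU1}. Throughout, $\varphi$ is fixed, and implied constants may depend on it and on the torus.

Put $I_0=(-\infty,0)$ and $I_j=(n_{j-1},n_j)$ for $j\ge1$. On each of these intervals $F$ increases strictly from $-\infty$ to $+\infty$. (At the left end of $I_0$ this is because $\sum_j r_jn_j/(n_j^2+1)$ diverges.) So there is exactly one new eigenvalue $\lambda_j$ in each $I_j$:
\[
\lambda_0<n_0<\lambda_1<n_1<\lambda_2<\cdots.
\]

\subsection{Spacing distributions}
The shifts and the two sequences of spacings are
\[
d_j:=n_j-\lambda_j>0,\qquad \delta_j:=n_{j+1}-n_j,\qquad
\delta_j^\varphi:=\lambda_{j+1}-\lambda_j.
\]
With $N(x):=\#\{j:n_j\le x\}$, we set, as in \cite{RU2},
\[
\ave{d_j}_x:=\frac1{N(x)}\sum_{\lambda_j\le x}d_j,\qquad
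\ave{\delta_j}_x:=\frac1{N(x)}\sum_{n_j\le x}\delta_j,
\]
and define $\langle\delta_j^\varphi\rangle_x$ in the same way as $\ave{\delta_j}_x$. The spacing distributions are the limits, if they exist, of the distributions of $\widehat\delta_j:=\delta_j/\ave{\delta_j}_x$ and of $\widehat\delta_j^\varphi:=\delta_j^\varphi/\langle\delta_j^\varphi\rangle_x$ over $n_j\le x$.

In dimension $2$, a fixed phase is known as the weak coupling regime. Shigehara \cite{Shigehara} predicted that the scatterer then has no effect on the spacing distribution at high energy; see also \cite{TKS}. Rudnick and Uebersch\"ar \cite[Theorem 1.1]{RU2} proved this by showing that
\begin{equation}\label{RU}
\ave{d_j}_x/\ave{\delta_j}_x\to0,\qquad x\to\infty.
\end{equation}
Their method gives the rate $O(1/\log x)$, see \cite[Theorem 5.2]{U}. They establish an exact trace formula for the scatterer, use it to estimate a difference of heat traces, and conclude with Karamata's Tauberian theorem. The result has since been applied to superscars \cite{KU} and to Poisson statistics \cite{FKR}, but we know of no other proof of it.

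\subsection{Our results}
We prove \eqref{RU} directly from \eqref{weyl} and \eqref{spec}, in the following sharp form.

\begin{thm}\label{thm2}
For every $2$-dimensional flat torus and every $\varphi\in(-\pi,\pi)$,
\[
\frac{\ave{d_j}_x}{\ave{\delta_j}_x}\sim\frac1{\log x},\qquad x\to\infty.
\]
\end{thm}

The consequences drawn in \cite{RU2} follow: almost all new eigenvalues clump with the norms, and the two spectra have the same spacing statistics.

\begin{cor}\label{clump}
In dimension $2$, for each $\epsilon>0$, the proportion of norms $n_j\le x$ for which $d_j>\epsilon\ave{\delta_j}_x$ is $O(1/(\epsilon\log x))$.
\end{cor}

\begin{cor}\label{same}
In dimension $2$, if either $\widehat\delta_j$ or $\widehat\delta_j^\varphi$ has a limiting distribution, then both do, and the two distributions are equal.
\end{cor}

\subsection{Dimension $3$}
In three dimensions the shifts are on average comparable to the spacings. We also reprove the precise statement, which is \cite[Theorem 1.4]{RU2}.

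\begin{thm}\label{thm3}
For every $3$-dimensional flat torus and every $\varphi\in(-\pi,\pi)$,
\[
\lim_{x\to\infty}\frac{\ave{d_j}_x}{\ave{\delta_j}_x}=\frac12.
\]
\end{thm}

This does not determine the spacing distribution. For the cubic torus, that problem is treated by Kurlberg \cite{Kurlberg} and Lutsko \cite{Lutsko}.

\section{Overview of the proof}

\subsection{Our method}
We cut off the spectral equation at $2x$. In dimension $2$, for $\lambda_j\le x$, it then says that
\[
\sum_{n_i\le2x}\frac{r_i}{n_i-\lambda_j}\ge M
\]
for a number $M\sim\kappa\log x$ which does not depend on $j$. Replacing the inequality by an equality can only increase each shift. But the resulting equation is polynomial, and the formula for the sum of its roots shows that its shifts add up to exactly $R(2x)/M\ll x/\log x$. This is the whole proof of \eqref{RU}; the details are Lemma~\ref{roots} and \S\ref{upper}. Moving the cutoff gives the asymptotic.

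The ingredients are classical. Lemma~\ref{roots} is Boole's identity \cite{Boole}, which Loomis \cite{Loomis} used to prove the weak type inequality for the Hilbert transform. It is also the formula for the trace of a rank one perturbation of a diagonal matrix. That the distant terms of \eqref{spec} act as a coupling constant of size $1/\log\lambda$ is familiar from \cite{Shigehara} and \cite[\S3]{U}. What we add is the monotone comparison which makes Boole's identity applicable to the new eigenvalues.

\subsection{The total shift}
Both theorems are statements about
\[
A(x):=\sum_{\lambda_j\le x}d_j.
\]

\begin{prop}\label{prop2}
In dimension $2$ we have $A(x)\sim x/\log x$ as $x\to\infty$.
\end{prop}

\begin{prop}\label{prop3}
In dimension $3$ we have $A(x)\sim x/2$ as $x\to\infty$.
\end{prop}

These are proved in \S\ref{sec2d} and \S\ref{sec3d} respectively.

\subsection{Proof of Theorems~\ref{thm2} and \ref{thm3}}
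Let $x^+$ be the least norm greater than $x$. For fixed $a>1$ and large $x$, \eqref{weyl} gives $R(ax)>R(x)$, so that $x^+\le ax$. Hence $x^+\sim x$. The sum of the $\delta_j$ over $n_j\le x$ telescopes to $x^+$, and therefore
\[
\frac{\ave{d_j}_x}{\ave{\delta_j}_x}=\frac{A(x)}{x^+}\sim\frac{A(x)}x.
\]
The theorems now follow from the two propositions. \qed

\subsection{Proof of the corollaries}
Corollary~\ref{clump} follows from Theorem~\ref{thm2} by Markov's inequality. For Corollary~\ref{same}, the identity $\delta_j-\delta_j^\varphi=d_{j+1}-d_j$ gives
\[
\sum_{n_j\le x}|\delta_j-\delta_j^\varphi|\le2A(x^+)=o\big(N(x)\ave{\delta_j}_x\big).
\]
Thus $\langle\delta_j^\varphi\rangle_x\sim\ave{\delta_j}_x$, and the mean of $|\widehat\delta_j-\widehat\delta_j^\varphi|$ over $n_j\le x$ tends to zero. So the averages of any bounded Lipschitz function over the two sequences differ by $o(1)$. \qed

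\section{The truncated spectral equation}

For a cutoff $X>0$, put
\begin{gather*}
g(t):=\sum_{n_j\le X}\frac{r_j}{n_j-t},\qquad
L:=c+\sum_{n_j\le X}\frac{r_jn_j}{n_j^2+1},\\
T(t):=\sum_{n_j>X}r_j\left(\frac1{n_j-t}-\frac{n_j}{n_j^2+1}\right).
\end{gather*}
The tail $T$ is increasing on $(-\infty,X]$, since each of its terms is. The spectral equation \eqref{spec} becomes
\begin{equation}\label{split}
g(\lambda_j)=L-T(\lambda_j).
\end{equation}
When the right hand side is replaced by a constant, the total shift can be computed exactly.

\begin{lem}\label{roots}
Let $M>0$. For each $j$ with $n_j\le X$, the function $g$ is strictly increasing on $I_j$ and takes the value $M$ at a unique point $\mu_j\in I_j$. Moreover
\begin{equation}\label{boole}
\sum_{n_j\le X}(n_j-\mu_j)=\frac{R(X)}M.
\end{equation}
\end{lem}

\begin{proof}
We have $g'>0$. On $I_0$ the function $g$ runs from $0$ to $+\infty$, and on each of the other intervals from $-\infty$ to $+\infty$. This gives the $N(X)$ points $\mu_j$. They are roots of $(1-g(t)/M)\prod_{n_j\le X}(t-n_j)$, which is a monic polynomial of degree $N(X)$. Hence
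\begin{equation}\label{product}
1-\frac{g(t)}M=\prod_{n_j\le X}\frac{t-\mu_j}{t-n_j}.
\end{equation}
Comparing the coefficients of $1/t$ as $t\to\infty$ gives \eqref{boole}.
\end{proof}

\section{Proof of Proposition~\ref{prop2}}\label{sec2d}

Here $R(x)\sim\kappa x$, so partial summation gives
\begin{equation}\label{partial}
L\sim\kappa\log X,\qquad \sum_{n_j>X}\frac{r_j}{n_j^2}\ll\frac1X,
\qquad X\to\infty.
\end{equation}

\subsection{The upper bound}\label{upper}
Fix $a>1$ and take $X=ax$, with $x$ large. By \eqref{partial},
\[
0\le T(x)=\sum_{n_j>ax}\frac{r_j(1+n_jx)}{(n_j-x)(n_j^2+1)}
\ll_a x\sum_{n_j>ax}\frac{r_j}{n_j^2}\ll1.
\]
We may therefore apply Lemma~\ref{roots} with $M:=L-T(x)\sim\kappa\log x$. If $\lambda_j\le x$, then $n_j\le x^+\le X$, and by \eqref{split}
\[
g(\lambda_j)=L-T(\lambda_j)\ge L-T(x)=g(\mu_j).
\]
Since $g$ is strictly increasing on $I_j$, we get $\lambda_j\ge\mu_j$, that is $d_j\le n_j-\mu_j$. All terms of \eqref{boole} are positive, so
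\begin{equation}\label{up}
A(x)\le\frac{R(ax)}M\sim\frac{ax}{\log x}.
\end{equation}
With $a=2$ this already proves \eqref{RU}, with the rate $O(1/\log x)$.

\subsection{The lower bound}
Now take $X=x$. Being the tail of a convergent series, $T(\lambda_0)$ is at least $-1$ for large $x$. Apply Lemma~\ref{roots} with $M:=L+1$. If $n_j\le x$, then $\lambda_0\le\lambda_j<x$, so
\[
g(\lambda_j)=L-T(\lambda_j)\le L-T(\lambda_0)\le M=g(\mu_j).
\]
This time $d_j\ge n_j-\mu_j$, and
\[
A(x)\ge\frac{R(x)}M\sim\frac x{\log x}.
\]
As $a>1$ in \eqref{up} is arbitrary, Proposition~\ref{prop2} follows. \qed

\section{The three-dimensional case}\label{sec3d}

When $\nu=3$, the variation of $T$ on $[0,x]$ is no longer negligible compared with $L$. So we use \eqref{product} at negative values of $t$, and remove the cutoff.

\subsection{A sum rule}
The following is Krein's formula \cite{Krein} for the trace of a rank one difference of resolvents. In our setting it follows at once from \eqref{product}.

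\begin{lem}\label{sumrule}
For $y>-\lambda_0$,
\[
\sum_{j\ge0}\left(\frac1{\lambda_j+y}-\frac1{n_j+y}\right)=\frac{F'(-y)}{c-F(-y)}.
\]
\end{lem}

\begin{proof}
For large $X$ we have $L>0$, and we apply Lemma~\ref{roots} with $M=L$. As $X\to\infty$, the decreasing function $L-g$ converges pointwise on $I_j$ to $c-F$, which changes sign at $\lambda_j$. Hence $\mu_j\to\lambda_j$ for each $j$. In particular $-y<\mu_0$ for large $X$, and the logarithmic derivative of \eqref{product} at $t=-y$ gives
\[
\sum_{n_j\le X}\left(\frac1{\mu_j+y}-\frac1{n_j+y}\right)=\frac{g'(-y)}{L-g(-y)}.
\]
The right hand side tends to $F'(-y)/(c-F(-y))$. On the left, the term with index $j\ge1$ lies between $0$ and $(n_{j-1}+y)^{-1}-(n_j+y)^{-1}$. These bounds are summable, so we may pass to the limit term by term.
\end{proof}

\subsection{Proof of Proposition~\ref{prop3}}
By partial summation, \eqref{weyl} and dominated convergence, as $y\to\infty$,
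\[
F'(-y)=\sum_{j\ge0}\frac{r_j}{(n_j+y)^2}
=\frac2{y^2}\int_0^\infty\frac{R(ys)\,ds}{(1+s)^3}\sim Ky^{-1/2},
\]
where $K=2\kappa\int_0^\infty s^{3/2}(1+s)^{-3}ds>0$. Integrating in $y$ gives $c-F(-y)\sim2Ky^{1/2}$. Let $E:=\bigcup_{j\ge1}(\lambda_j,n_j)$. The term $j=0$ in Lemma~\ref{sumrule} is $O(y^{-2})$, so the lemma yields
\begin{equation}\label{stieltjes}
\int_E\frac{dt}{(t+y)^2}\sim\frac1{2y},\qquad y\to\infty.
\end{equation}

We deduce that $E$ has density $1/2$ by the usual approximation argument of Tauberian theory (cf.\ \cite{Korevaar}). Taking $y=bx$ in \eqref{stieltjes} shows that
\begin{equation}\label{weak}
\lim_{x\to\infty}\int_0^\infty\mathbf 1_E(xs)h(s)\,ds=\frac12\int_0^\infty h(s)\,ds
\end{equation}
for each of the functions $h(s)=(s+b)^{-2}$, $b>0$. These span a dense subspace of $L^1(0,\infty)$. Indeed, let $f\in L^\infty(0,\infty)$ be orthogonal to all of them. Differentiating $m$ times in $b$ at $b=1$ and substituting $u=1/(1+s)$, we find $\int_0^1f(u^{-1}-1)u^m\,du=0$ for all $m\ge0$. By Weierstrass' theorem, $f=0$ almost everywhere.

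Since $0\le\mathbf 1_E\le1$, it follows that \eqref{weak} holds for every $h\in L^1(0,\infty)$. The choice $h=\mathbf 1_{(0,1)}$ shows that $E\cap(0,x)$ has measure $(\frac12+o(1))x$. This measure differs from $A(x)$ by at most $d_0+x^+-x=o(x)$. \qed

\begin{remark}
The torus entered only through \eqref{weyl}, and we never used that the $r_j$ are integers. Consider a point $x_0$ on a closed connected Riemannian manifold of dimension $2$ or $3$. The spectral equation again has the form \eqref{spec}, with $r_j$ the sum of $|\psi(x_0)|^2$ over an orthonormal basis of the eigenspace of $n_j$ \cite{CdV}, and \eqref{weyl} is the local Weyl law \cite{Hormander}. So Theorems~\ref{thm2} and \ref{thm3} hold for every $x_0$, provided that the eigenvalues with $r_j=0$ are left out of the list of norms. The analogue of \eqref{RU} for a generic point on a hyperbolic surface was announced in \cite{RU2}.
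\end{remark}

\end{document}
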